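\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\Sc}{\mathcal S}\newcommand{\Vc}{\mathcal V}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\La}{\Lambda}
\newcommand{\Ht}{H_\theta}\newcommand{\Ut}{U_\theta}
\newcommand{\stepp}{\par\smallskip\noindent$\bullet$\quad}

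\begin{document}

\title[Local energy decay for the damped Schr\"odinger equation]{A short proof of the local energy decay for the damped Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khenissi and Royer on the local energy decay for the damped Schr\"odinger equation with a long-range metric on $\R^d$. The propagator is compared with a semigroup which decays like the heat flow. The argument needs no limiting absorption principle, no rescaling and no dyadic decomposition in frequency. It also removes the loss of derivatives and works with weaker weights. The smoothing effect is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

In dimension $d\geq 3$, we are interested in the large time behavior of the solution of
\begin{equation}\label{eq-main}
\begin{cases}
-i\partial_t u+Pu-ia(x)\jb D^\alpha a(x)u=0 & \text{on } \R_+\times\R^d,\\
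u(0)=u_0.
\end{cases}
\end{equation}
Here $P$ is a long-range perturbation of $-\Delta$, the function $a$ is of short range, $\alpha\in[0,2[$, $D=-i\nabla$ and $\jb\cdot=(1+\abs\cdot^2)^{1/2}$.

For the free equation and localized data, the $L^2$-norm of $u(t)$ on a ball is $O(t^{-d/2})$. For a non-trapping long-range metric and $a=0$, the rate $t^{-d/2+\varepsilon}$ goes back to \cite{bouclet,bonyh}. The $\varepsilon$ was removed in \cite{boucletb}, and the asymptotic profile was found in \cite{royer}. With a damping term one can allow trapped geodesics, provided that they meet the damping region. See \cite{alouik,alouikr} for exterior domains and \cite{boucletr} for the wave equation with a long-range metric. For \eqref{eq-main}, the local energy decay and the smoothing effect are due to Khenissi and Royer \cite{kr}.

Their proof goes through uniform estimates for the powers of the resolvent. These are obtained by applying a dissipative Mourre theory with multiple commutators three times, at low, intermediate and high frequencies. Low frequencies also require a rescaling and two perturbation arguments, and high frequencies an escape function and a dyadic summation. The later papers \cite{boucletb,royer}, where $a=0$, also rely on Mourre estimates for powers of rescaled resolvents. For $d=3$ there is a physical space approach \cite{opt}, in which the integrated local energy decay is an assumption. We give here a direct and time-dependent proof of the result of \cite{kr}.

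\medskip

Let us state the assumptions. The matrix $G(x)$ is real, symmetric and positive definite, the function $a$ is non-negative, both are smooth, and for some $\rho>0$ and all $\beta\in\N^d$
\begin{equation}\label{hyp-decay}
\abs{\partial^\beta(G(x)-I_d)}\leq C_\beta\jb x^{-\rho-\abs\beta},\qquad
\abs{\partial^\beta a(x)}\leq C_\beta\jb x^{-1-\rho-\abs\beta}.
\end{equation}
We may take $\rho<1$. Let $W$ be a symmetric differential operator of order at most 1 with coefficients in $C_0^\infty(\R^d)$. We assume that for some $c_0>0$
\begin{equation}\label{hyp-P}
P=-\divg G(x)\nabla+W\quad\text{satisfies}\quad \ip{Pu}u\geq c_0\nr{\nabla u}^2,\quad u\in H^2,
\end{equation}
where $\nr\cdot$ is the norm of $L^2=L^2(\R^d)$. The Laplacian in divergence form corresponds to $W=0$. The term $W$ accounts for the Laplace--Beltrami operator and for the other operators with a density in \cite{kr}. This reduction is carried out in Appendix \ref{sec-density}, where we also spell out two hypotheses which are implicit in that setting. We write
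\[
T=\jb D^{\alpha/2}a,\qquad B=T^*T,\qquad H=P-iB,\qquad \kappa=\lceil d/2\rceil,\qquad\tilde\alpha=\min(1,\alpha).
\]
Since $B\geq0$ is $P$-bounded with relative bound 0, the operator $-iH$ with domain $H^2$ generates a semigroup of contractions, and $u(t)=e^{-itH}u_0$.

Let $\phi^t$ be the Hamiltonian flow of $p(x,\xi)=G(x)\xi\cdot\xi$ on $\Sigma=\{p=1\}$, and let $\Omega_b$ be the set of points of $\Sigma$ whose whole trajectory is bounded. In all the paper we assume the geometric control condition
\begin{equation}\label{hyp-gcc}
\Omega_b\subset\bigcup_{t\in\R}\phi^t\big(\{(x,\xi)\in\Sigma : a(x)>0\}\big).
\end{equation}
It holds in particular in the non-trapping case $\Omega_b=\emptyset$.

\begin{theorem}[Local energy decay]\label{th-decay}
For every $\varepsilon>0$ there is $C\geq0$ such that, for $t\geq0$ and $u_0\in\jb x^{-\kappa}L^2$,
\[
\nr{\jb x^{-\kappa}e^{-itH}u_0}\leq C\jb t^{-\frac d2+\varepsilon}\nr{\jb x^\kappa u_0}.
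\]
\end{theorem}

Theorem 1.1 of \cite{kr} bounds $\nr{\jb x^{-\delta}e^{-itH}u_0}$ by $Ct^{-d/2+\varepsilon}\nr{\jb x^\delta\jb D^\sigma u_0}$ for $\delta>\kappa+\frac12$ and $\sigma\in[0,2]$. If $\Omega_b\neq\emptyset$ it also requires $N\tilde\alpha+\sigma\geq2$ and $\delta>N-\frac12$ for some integer $N$. Theorem \ref{th-decay} contains all these cases. It shows that one can always take $\delta=\kappa$ and $\sigma=0$, even for $\alpha=0$, where two derivatives are lost in \cite{kr}.

For completeness we also prove the second result of \cite{kr}. It is not used for Theorem \ref{th-decay}.

\begin{theorem}[Smoothing effect]\label{th-smoothing}
There is $C\geq0$ such that, for $u_0\in L^2$,
\[
\int_0^{+\infty}\nr{\jb x^{-1}\jb D^{\tilde\alpha/2}e^{-itH}u_0}^2\,dt\leq C\nr{u_0}^2.
\]
\end{theorem}

To describe the proof we set
\[
\La=\frac{\abs D}{\jb D},\qquad A=\frac12\Big(x\cdot\frac D{\jb D^2}+\frac D{\jb D^2}\cdot x\Big),
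\]
so that $[-\Delta,A]=-2i\La^2$. Given $n\geq1$, we consider for $\theta\geq0$ the Taylor polynomial of the formal expression $e^{-\theta A}He^{\theta A}$:
\begin{equation}\label{def-Ht}
\Ht=\sum_{k=0}^n\frac{\theta^k}{k!}C_k,\qquad C_0=H,\quad C_{k+1}=[C_k,A].
\end{equation}
It is a bounded perturbation of $H$, so $\Ut(t)=e^{-it\Ht}$ is well defined for $t\geq0$. In the free case $\Ut(t)$ is a Fourier multiplier whose modulus is about $e^{-2\theta t\La^2}$. The corresponding decay persists in general.

\begin{theorem}[Decay for the deformed propagator]\label{th-deformed}
Let $n\geq1$ and $s\in[1,\frac d2[$. There are $\theta_0>0$ and $C\geq0$ such that, for $\theta\in{]0,\theta_0]}$, $t>0$ and $f,g$ in the Schwartz space $\Sc$,
\[
\abs{\ip{\Ut(t)f}g}\leq C(\theta t)^{-s}\nr{\La^{-s}f}\,\nr{\La^{-s}g}.
\]
\end{theorem}

Undoing the deformation costs an error $O(\theta^nt)$. As $n$ is arbitrary, we can take for $\theta$ a very small negative power of $t$, and Theorem \ref{th-decay} follows.

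The operator $\Ht$ need not be dissipative, because the commutator of $P$ with $A$ has no sign in a bounded region. However, the bad term is local and carries a factor $\theta$. To absorb it, the following soft inequality is enough. It is the only place where the geometry enters the proof of Theorem \ref{th-decay}.

\begin{theorem}[Observation estimate]\label{th-obs}
For every $\eta>0$ there is $C_\eta\geq0$ such that, for $\tau\in\R$ and $u\in H^2$,
\[
\nr{\jb x^{-2}u}^2\leq\eta\nr{\La u}^2+C_\eta\big(\nr{(P-\tau)u}_{H^{-1}}^2+\nr{au}^2\big).
\]
\end{theorem}

Because of the unweighted term on the right, this is a mere compactness statement, whose proof involves no radiation condition and no escape function.

Several ingredients are borrowed. The polynomial \eqref{def-Ht} and the differentiation in $\theta$ were introduced for the resolvent by Mourre and by Jensen, Mourre and Perry \cite{mourre,jmp}, as a substitute for complex scaling. Conjugate operators like $A$ appear in \cite{abg,martin}. The method of the weakly conjugate operator \cite{bm,bg} also avoids spectral localization, but it assumes a global sign for the commutator. The compactness argument with semiclassical measures follows \cite{lebeau,burq}, and we pass from a stationary to a time-dependent observation as in \cite{bz}. The use of elliptic regularity to gain smallness at low frequencies comes from \cite{bouclet,bonyh,boucletr}. What seems to be new is to work with the semigroup $\Ut(t)$, for all frequencies at once, and to control it by Theorem \ref{th-obs}.

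The proof of Theorem \ref{th-decay} quotes only the basic facts on pseudo-differential operators and semiclassical measures, recalled below, and one result which is also quoted in \cite{kr}: under \eqref{hyp-decay}, the operator $P$ has no positive eigenvalue \cite{kt}.

\medskip

Section \ref{sec-general} collects the elementary properties of $\Ht$. Theorems \ref{th-obs}, \ref{th-deformed} and \ref{th-decay} are then proved in Sections \ref{sec-obs}, \ref{sec-deformed} and \ref{sec-decay}, respectively. Section \ref{sec-smoothing} deals with the smoothing effect.

\section{General properties of the deformed operator}\label{sec-general}

Let $\Psi^{m,l}$ be the class of pseudo-differential operators whose symbols satisfy
\[
\abs{\partial_x^\beta\partial_\xi^\gamma q(x,\xi)}\lesssim\jb\xi^{m-\abs\gamma}\jb x^{l-\abs\beta}.
\]
The orders add under composition, a commutator gains one order in each index, and $\Psi^{0,0}$ acts boundedly on the Sobolev spaces. All this is uniform on bounded sets of symbols \cite[\S18.5--18.6]{hormander}. For instance $H\in\Psi^{2,0}$ and $A\in\Psi^{-1,1}$. We fix a real $\chi\in C_0^\infty(\R^d)$ equal to 1 near 0, and set $\chi_R=\chi(\cdot/R)$ for $R\geq1$. Notice that $0\leq\La\leq1$ and $\La^2+\jb D^{-2}=1$.

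We begin with a variant of the Stein--Weiss inequality \cite{sw} (see also \cite[Proposition 7.2]{boucletr}).

\begin{lemma}\label{lem-sw}
Let $\nu\in{]0,d[}$ and $S\in\Psi^{0,-\nu}$. If $s_1,s_2\in{]-\infty,\frac d2[}$ and $s_1+s_2\leq\nu$, then $\nr{\La^{-s_1}Su}\lesssim\nr{\La^{s_2}u}$, uniformly for $S$ in a bounded set.
\end{lemma}

\begin{proof}
Increasing $s_1$ and $s_2$, we can assume that $s_1+s_2=\nu$. We cut the symbol of $S$ into pieces where $\jb x\simeq2^j$ and integrate by parts in $x$. This shows that on the Fourier side the kernel of $S$ is bounded by a multiple of
\[
\sum_{j\geq0}2^{j(d-\nu)}\jb{2^j(\xi-\zeta)}^{-2d}\lesssim\min\big(\abs{\xi-\zeta}^{\nu-d},\abs{\xi-\zeta}^{-2d}\big).
\]
Now consider the kernel of $\La^{-s_1}S\La^{-s_2}$. Where $\abs\xi,\abs\zeta\geq1$, it is dominated by an integrable function of $\xi-\zeta$. Where one of $\abs\xi,\abs\zeta$ is at most 1 and the other at least 2, it is square integrable. Where $\abs\xi,\abs\zeta\leq2$, it is dominated by $k(\xi,\zeta)=\abs\xi^{-s_1}\abs{\xi-\zeta}^{\nu-d}\abs\zeta^{-s_2}$. The integral $\int_{\R^d} k(\xi,\zeta)\abs\zeta^{-d/2}d\zeta$ converges since $s_1,s_2<\frac d2$ and $\nu>0$, and it equals $C\abs\xi^{-d/2}$ by homogeneity. The same holds with the variables exchanged, so Schur's test applies.
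\end{proof}

With $S=\jb x^{-s}$ we get the Hardy inequalities
\begin{equation}\label{hardy}
\nr{\jb x^{-s}u}\lesssim\nr{\La^su},\qquad\nr{\La^{-s}u}\lesssim\nr{\jb x^su},\qquad 0\leq s<\tfrac d2.
\end{equation}
Let $L=D\jb D^{-1}$, and let $\Vc^m$ be the space of operators
\[
V=\sum_{\abs\beta\leq2}S_\beta L^\beta,\qquad S_\beta\in\Psi^{m,\abs\beta-2-\rho}.
\]
Applying Lemma \ref{lem-sw} to each $\jb D^{-m}S_\beta$, we obtain for $V\in\Vc^m$
\begin{equation}\label{est-V}
\nr{\La^{-s_1}\jb D^{-m}Vu}\lesssim\nr{\La^{s_2}u}\qquad\text{if }s_1,s_2<\tfrac d2\text{ and }s_1+s_2\leq2+\rho.
\end{equation}
By \eqref{hyp-decay} we have $H+\Delta\in\Vc^2$. For a Fourier multiplier $m(D)$, the commutator $[m(D),A]$ has symbol $-i\jb\xi^{-2}\xi\cdot\nabla m$. In particular $[L_j,A]=-i\jb D^{-4}L_j$, so $[\Vc^m,A]\subset\Vc^{m-2}$. By induction,
\begin{equation}\label{eq-Ck}
C_k=\La^2m_k(D)+V_k,\qquad V_k\in\Vc^{2-2k},
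\end{equation}
where $m_0=\jb\xi^2$, $m_1=-2i$, and $m_k$ is a symbol of order 0 for $k\geq1$. Hence
\begin{equation}\label{est-Ck}
\nr{\La^{-1}\jb D^{-2}Hu}\lesssim\nr{\La u}\qquad\text{and}\qquad\nr{\La^{-1}C_ku}\lesssim\nr{\La u}\quad(k\geq1).
\end{equation}

From now on $n$ is fixed and $\theta\in[0,\theta_0]$, where $\theta_0\in{]0,1]}$ will be decreased finitely many times. No constant depends on $\theta$.

\begin{proposition}\label{prop-Ht}
There is $K\geq0$ such that, for $\theta_0$ small and $u\in H^2$,
\begin{align}
\nr{Tu}^2+\theta\nr{\La u}^2&\leq-\Im\ip{\Ht u}u+K\theta\nr{\jb x^{-2}u}^2,\label{Ht-im}\\
\nr{\La u}^2&\lesssim\Re\ip{\Ht u}u,\label{Ht-re}\\
\nr{(\Ht-P)u}_{H^{-1}}+\nr{au}&\lesssim\nr{Tu}+\theta\nr{\La u},\label{Ht-P}\\
\nr{\La^{-1}\Ht u}&\lesssim\nr{\La\Ht u}+\nr{\La u}.\label{Ht-La}
\end{align}
\end{proposition}

\begin{proof}
The last three inequalities follow from \eqref{est-Ck}, combined respectively with \eqref{hyp-P}, with the boundedness of $T^*:L^2\to H^{-1}$, and with $\La^{-1}=\La+\La^{-1}\jb D^{-2}$. For the first, \eqref{eq-Ck} and \eqref{est-Ck} give
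\[
\Im\ip{\Ht u}u\leq-\nr{Tu}^2-(2\theta-C\theta^2)\nr{\La u}^2+\theta\nr{\La^{-1}V_1u}\nr{\La u}.
\]
The family $R^{\rho/2}(1-\chi_R)V_1$ is bounded in the class $\Vc^0$ defined with $\rho/2$ in place of $\rho$, and $\jb x\chi_RV_1\jb x^2\in\Psi^{0,0}$. So by \eqref{est-V} and \eqref{hardy}
\[
\nr{\La^{-1}V_1u}\leq CR^{-\rho/2}\nr{\La u}+C_R\nr{\jb x^{-2}u}.
\]
We get \eqref{Ht-im} by taking $R$ large and $\theta_0$ small.
\end{proof}

\begin{remark}[Adjoints]\label{rem-adj}
Let $X^\top u=\overline{X^*\bar u}$. The operator $H^\top$ is obtained from $H$ by replacing $W$ with $W^\top$, and it satisfies the same assumptions. Since $A^\top=-A$ we have $(\Ht)^\top=(H^\top)_\theta$. Thus the bounds proved below for $\Ut(t)$ and $(\Ht-z)^{-1}$ also hold for their adjoints.
\end{remark}

\begin{remark}[Commutators]\label{rem-reg}
The symmetric operators $A_R=\chi_RA\chi_R$ are bounded on $L^2$ and on $H^2$, and they form a bounded family in $\Psi^{-1,1}$. So $[\Ht,A_R]$ is bounded on $L^2$ uniformly in $R$. As $R\to\infty$ it converges to $[\Ht,A]$ on $\Sc$, hence strongly on $L^2$.
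\end{remark}

\section{Observation estimate}\label{sec-obs}

This section contains the proof of Theorem \ref{th-obs}. We use the following facts \cite[\S5.1--5.2]{zworski}. Suppose that $h_j\to0$, that $v_j$ and $h_j\nabla v_j$ are bounded in $L^2$, and that $\nr{(h_j^2P-1)v_j}=o(h_j)$. Then a subsequence has a semiclassical measure $\mathfrak m$. This is a finite non-negative measure on $\Sigma$ such that
\begin{equation}\label{eq-measure}
\int\psi\abs{v_j}^2dx\to\int\psi(x)\,d\mathfrak m(x,\xi),\qquad\psi\in C_0^\infty(\R^d).
\end{equation}
It is invariant under $\phi^t$, since the symmetry of $P$ gives $h_j^{-1}\ip{[h_j^2P,q(x,h_jD)]v_j}{v_j}\to0$ for all $q\in C_0^\infty(\R^{2d})$.

\begin{proof}[Proof of Theorem \ref{th-obs}]
If the estimate fails for some $\eta$, there are $u_j\in H^2$ and $\tau_j\to\tau\in[-\infty,+\infty]$ such that, with $f_j=(P-\tau_j)u_j$,
\[
\nr{\jb x^{-2}u_j}=1,\qquad\nr{\La u_j}\lesssim1,\qquad\nr{f_j}_{H^{-1}}+\nr{au_j}\to0.
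\]
By \eqref{hardy}, $\jb x^{-1}u_j$ is bounded in $L^2$. So we reach a contradiction if a subsequence of $(u_j)$ goes to 0 in $L^2_{\rm loc}$. If $\tau<0$ this is clear, since $\nr{u_j}_{H^1}^2\lesssim\ip{f_j}{u_j}$ for large $j$.

We write $u_j=u_j'+u_j''$, where $u_j'=\jb D^{-2}u_j$ is bounded in $\dot H^1$ and $u_j''=\La^2u_j$ is bounded in $L^2$. As $P$ maps $\dot H^1$ to $H^{-1}$ and $L^2$ to $H^{-2}$, the sequence $\tau_ju_j=Pu_j-f_j$ is bounded in $H^{-2}$. This means that $\tau_ju_j'$ is bounded in $L^2$. In particular, $u_j$ is bounded in $L^2$ if $\tau>0$.

\stepp Assume that $0\leq\tau<+\infty$. Then $(P+1)u_j''=f_j+\tau_ju_j-Pu_j'+u_j''$ is bounded in $H^{-1}$, so $u_j''$ is bounded in $H^1$. A subsequence of $(u_j)$ therefore converges, weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$, to a solution of $Pu=\tau u$. If $\tau=0$ then $u=0$ by \eqref{hyp-P}, which extends to $\dot H^1$ by density. If $\tau>0$ then $u\in L^2$, and $u=0$ because $P$ has no positive eigenvalue.

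\stepp Assume that $\tau=+\infty$. Let $h_j=\tau_j^{-1/2}$ and $v_j=\mathbf 1_{[0,2\tau_j]}(P)u_j$. Since $\nr{(1+P)^{-1/2}f_j}\to0$, the spectral theorem gives
\[
\nr{u_j-v_j}\to0,\qquad\nr{(h_j^2P-1)v_j}=o(h_j),\qquad\nr{h_j\nabla v_j}\lesssim\nr{v_j}\lesssim1.
\]
Let $\mathfrak m$ be as above. By \eqref{eq-measure} it vanishes on $\{a>0\}$. The union in \eqref{hyp-gcc} can be restricted to rational $t$, so $\mathfrak m(\Omega_b)=0$ by invariance. On the other hand, \eqref{hyp-decay} shows that along the flow
\begin{equation}\label{eq-convex}
\frac{d^2}{dt^2}\abs x^2=8+O(\jb x^{-\rho}).
\end{equation}
Hence an unbounded trajectory tends to infinity as $t\to+\infty$ or as $t\to-\infty$. Since $\mathfrak m$ is finite and invariant, Poincar\'e's recurrence theorem gives $\mathfrak m(\Sigma\setminus\Omega_b)=0$. Thus $\mathfrak m=0$, and by \eqref{eq-measure} a subsequence of $(u_j)$ goes to 0 in $L^2_{\rm loc}$.
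\end{proof}

\section{Decay for the deformed propagator}\label{sec-deformed}

Theorem \ref{th-deformed} results from an energy estimate and an elliptic estimate.

\subsection{Energy estimate}

\begin{proposition}\label{prop-energy}
For $\theta_0$ small and $f\in L^2$ we have
\[
\sup_{t\geq0}\nr{\Ut(t)f}^2+\theta\int_0^{+\infty}\nr{\La\Ut(t)f}^2dt\lesssim\nr f^2.
\]
\end{proposition}

\begin{proof}
We can assume that $f\in H^2$. Let $u(t)=\Ut(t)f$, $t_1>0$ and
\[
E=\sup_{[0,t_1]}\nr u^2+\int_0^{t_1}\big(\nr{Tu}^2+\theta\nr{\La u}^2\big)dt,\qquad I=\int_0^{t_1}\nr{\jb x^{-2}u}^2dt.
\]
Since $\frac d{dt}\nr u^2=2\Im\ip{\Ht u}u$, the inequality \eqref{Ht-im} gives $E\leq2\nr f^2+4K\theta I$. Let $\psi(t)=\min(1,t,t_1-t)$ on $[0,t_1]$, and $\psi=0$ elsewhere. Then
\[
(P-i\partial_t)(\psi u)=\psi(P-\Ht)u-i\psi'u.
\]
We apply Theorem \ref{th-obs} to $\int e^{it\tau}\psi(t)u(t)\,dt$, integrate over $\tau$, and use Plancherel's theorem and \eqref{Ht-P}. The part of $[0,t_1]$ where $\psi\neq1$ has length at most 2, so its contributions are $O(E)$. We obtain
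\[
I\leq\eta\int_0^{t_1}\nr{\La u}^2dt+C_\eta'E,
\]
where $C_\eta'$ does not depend on $t_1$ or $\theta$. Thus $E\leq2\nr f^2+4K(\eta+\theta C_\eta')E$. Choosing $\eta$ and then $\theta_0$ small, we get $E\leq4\nr f^2$ for all $t_1$.
\end{proof}

\subsection{Elliptic estimate}

For $\mu\in{]0,1]}$ we set
\[
J=(1+i\mu^{-1}\Ht)^{-1}=\mu\int_0^{+\infty}e^{-\mu t}\Ut(t)\,dt.
\]
By Proposition \ref{prop-energy}, $J$ is bounded on $L^2$ uniformly in $\mu$ and $\theta$.

\begin{proposition}\label{prop-elliptic}
Let $s\in[1,\frac d2[$ and $k=\lfloor s\rfloor$. For $\theta_0$ small, $\mu\in{]0,1]}$ and $f\in\La^sL^2$ we have $\nr{J^kf}\lesssim\mu^{s/2}\nr{\La^{-s}f}$.
\end{proposition}

\begin{proof}
Let $v=Jf$, so that $(\Ht-i\mu)v=-i\mu f$. We claim that for $\sigma\in[1,\frac d2[$
\begin{equation}\label{eq-N}
N_\sigma:=\nr{\La^{-\sigma}(\La^2+\mu)v}\lesssim\mu\nr{\La^{-\sigma}f}.
\end{equation}
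By \eqref{Ht-re} we have $\nr{\La v}\lesssim\mu\nr{\La^{-1}f}$. By \eqref{eq-Ck}, $\Ht-i\mu$ is the sum of a bounded family in $\Vc^2$ and of a Fourier multiplier with symbol $(1+O(\theta))\abs\xi^2-i\mu$. The modulus of this symbol is at least $c\jb\xi^2(\La(\xi)^2+\mu)$, with $c>0$. So \eqref{est-V} yields
\[
N_\sigma\lesssim\mu\nr{\La^{-\sigma}f}+\nr{\La^{\min(1,2+\rho-\sigma)}v}.
\]
The last term is $\nr{\La v}$ if $\sigma\leq1+\rho$, and is at most $N_{\sigma-\rho}$ otherwise. This proves \eqref{eq-N} in finitely many steps.

Let $r=s/k\in[1,2]$. Since $\La^2+\mu\geq\La^r\mu^{1-r/2}$, we deduce that $\nr{\La^{r-\sigma}Jf}\lesssim\mu^{r/2}\nr{\La^{-\sigma}f}$ for all $f\in\La^\sigma L^2$. We apply this successively with $\sigma=s,s-r,\dots,r$.
\end{proof}

\subsection{Pointwise decay in time}

\begin{proof}[Proof of Theorem \ref{th-deformed}]
We start with an averaging identity which is familiar in semigroup theory. For $v\in H^2$ and $g\in L^2$,
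\[
t\ip{\Ut(t)\Ht v}g=\int_0^t\ip{\La^{-1}\Ht\Ut(r)v}{\La\Ut(t-r)^*g}\,dr.
\]
By \eqref{Ht-La}, the Cauchy--Schwarz inequality, and Proposition \ref{prop-energy} for $\Ut$ and $\Ut^*$, we get
\[
\theta t\nr{\Ut(t)\Ht v}\lesssim\nr{\Ht v}+\nr v.
\]
Assume that $\theta t\geq1$, and take $\mu=(\theta t)^{-1}$ and $v=Jf$. Then $f=v+i\theta t\Ht v$, so for all $f\in L^2$
\[
\nr{\Ut(t)f}\lesssim\nr v+\nr{\Ht v}\lesssim\nr{Jf}+\mu\nr f.
\]
Since $J$ commutes with $\Ut(t)$, this can be iterated. With $k=\lfloor s\rfloor\geq s/2$, Proposition \ref{prop-elliptic} gives
\[
\nr{\Ut(2kt)f}\lesssim\sum_{j=0}^{2k}\mu^{2k-j}\nr{J^jf}\lesssim\nr{J^kf}+\mu^k\nr f\lesssim(\theta t)^{-s/2}\nr{\La^{-s}f}.
\]
The final bound also holds for $\theta t\leq1$, by Proposition \ref{prop-energy}, and it holds for $\Ut^*$ by Remark \ref{rem-adj}. We conclude by writing $\ip{\Ut(t)f}g=\ip{\Ut(t/2)f}{\Ut(t/2)^*g}$.
\end{proof}

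\section{Local energy decay}\label{sec-decay}

It remains to go back from $\Ut(t)$ to $e^{-itH}$. We first check that $A$ does not affect the behavior of the data at low frequencies.

\begin{lemma}\label{lem-A}
For $k\in\N$, $s\in[0,\frac d2[$ and $f\in\Sc$ we have $\nr{\La^{-s}A^kf}\lesssim\nr{\jb x^{\max(s,k)}f}$.
\end{lemma}

\begin{proof}
On the Fourier side, $A$ is the sum of $i\jb\xi^{-2}\xi\cdot\nabla_\xi$ and of a symbol of order $-2$. By induction $A^k=\sum_{\abs\beta\leq k}c_{k,\beta}(\xi)\xi^\beta\partial_\xi^\beta$, with symbols $c_{k,\beta}$ of order $-2k$. Thus $\nr{\La^{-s}A^kf}\lesssim\sum_{\abs\beta\leq k}\nr{\La^{\abs\beta-s}x^\beta f}$, and we apply \eqref{hardy} to the terms with $\abs\beta<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-decay}]
Since $e^{-itH}$ is a contraction, we can assume that $t\geq1$. Let $s\in[1,\frac d2[$ and $n\geq1$.

\stepp For an operator $X$ we set $\mathcal I(X)=-i\int_0^t\Ut(t-r)X\Ut(r)\,dr$. Duhamel's formula gives $\partial_\theta\Ut(t)=\mathcal I(\partial_\theta\Ht)$ and $[\Ut(t),A_R]=\mathcal I([\Ht,A_R])$. By \eqref{def-Ht},
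\[
\partial_\theta\Ht=[\Ht,A]-\frac{\theta^n}{n!}C_{n+1},
\]
and $\mathcal I(C_{n+1})=O(t)$ by Proposition \ref{prop-energy}. Letting $R\to\infty$ (Remark \ref{rem-reg}), we obtain for $f,g\in\Sc$
\begin{equation}\label{eq-derivative}
\ip{\partial_\theta\Ut(t)f}g=\ip{\Ut(t)Af}g-\ip{\Ut(t)f}{Ag}+O\big(\theta^nt\nr f\nr g\big).
\end{equation}

\stepp Let $f,g\in\Sc$ with $\nr{\jb x^\kappa f}=\nr{\jb x^\kappa g}=1$. We set
\[
f_\theta=\sum_{k=0}^{\kappa-1}\frac{(-\theta A)^k}{k!}f,\qquad g_\theta=\sum_{k=0}^{\kappa-1}\frac{(\theta A)^k}{k!}g,\qquad F(\theta)=\ip{\Ut(t)f_\theta}{g_\theta}.
\]
By Lemma \ref{lem-A}, $\La^{-s}A^kf$ and $\La^{-s}A^kg$ are $O(1)$ in $L^2$ for $k\leq\kappa$. By \eqref{eq-derivative} the sums telescope in the derivative of $F$:
\[
F'(\theta)=\frac{\theta^{\kappa-1}}{(\kappa-1)!}\Big((-1)^{\kappa-1}\ip{\Ut(t)A^\kappa f}{g_\theta}-\ip{\Ut(t)f_\theta}{A^\kappa g}\Big)+O(\theta^nt).
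\]
Theorem \ref{th-deformed} now gives
\[
\abs{F(\theta)}\lesssim(\theta t)^{-s},\qquad\abs{F'(\theta)}\lesssim\theta^{\kappa-1-s}t^{-s}+\theta^nt.
\]
Since $s<\kappa$ we can integrate from 0. For all $\theta\in{]0,\theta_0]}$ we get
\[
\abs{\ip{e^{-itH}f}g}=\abs{F(0)}\lesssim(\theta t)^{-s}+\theta^nt.
\]
With $\theta=\theta_0t^{-(s+1)/n}$ the right-hand side is $O(t^{-s+s(s+1)/n})$. The theorem follows if $s$ is close to $\frac d2$ and $n$ is large.
\end{proof}

\section{Smoothing effect}\label{sec-smoothing}

We turn to Theorem \ref{th-smoothing}. We first prove it without the gain of regularity, by the differential inequality of \cite{mourre,bm} and a duality argument in the spirit of \cite{kato}.

\begin{proposition}\label{prop-kato}
For $u_0\in L^2$ we have $\int_0^{+\infty}\nr{\jb x^{-1}e^{-itH}u_0}^2dt\lesssim\nr{u_0}^2$.
\end{proposition}

\begin{proof}
We take $n=1$. Let $z=\tau+i\mu$ with $\tau\in\R$ and $\mu\in{]0,1]}$, and let $f\in\Sc$ with $\nr{\jb xf}=1$. We set $u=(\Ht-z)^{-1}f$, $v=(\Ht^*-\bar z)^{-1}f$ and $F(\theta)=\ip uf=\ip fv$.

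\stepp Let $E=\mu\nr u^2+\nr{Tu}^2+\theta\nr{\La u}^2$. We have $(P-\tau)u=f+i\mu u+(P-\Ht)u$. So \eqref{Ht-im}, Theorem \ref{th-obs} and \eqref{Ht-P} give
\[
E\leq\abs F+K\theta\nr{\jb x^{-2}u}^2\leq\abs F+K\eta E+\theta C_\eta'(1+E).
\]
For $\eta$ and then $\theta_0$ small we obtain, with Remark \ref{rem-adj},
\[
\theta\nr{\La u}^2+\theta\nr{\La v}^2\lesssim1+\abs{F(\theta)}.
\]
Since $\abs F\lesssim\nr{\La u}$ by \eqref{hardy}, it follows that $\abs{F(\theta_0)}\lesssim1$. From $C_1=[\Ht-z,A]-\theta C_2$ and Remark \ref{rem-reg} we get
\[
F'(\theta)=-\ip{C_1u}v=\ip{Af}v-\ip u{Af}+\theta\ip{C_2u}v.
\]
Hence $\abs{F'}\lesssim\theta^{-1/2}(1+\abs F)$ by Lemma \ref{lem-A} and \eqref{est-Ck}, and Gronwall's lemma gives $\abs{F(0)}\lesssim1$. By polarization, $\jb x^{-1}(H-z)^{-1}\jb x^{-1}$ is bounded on $L^2$ uniformly in $z$.

\stepp Let $g\in C_0^\infty({]0,+\infty[}\times\R^d)$ and, for $t\in\R$, $y(t)=\int_t^{+\infty}e^{i(r-t)H^*}\jb x^{-1}g(r)\,dr$. The Fourier transform in time of $e^{\mu t}y$ is $i(H^*-\bar z)^{-1}\jb x^{-1}$ applied to that of $e^{\mu t}g$. By Plancherel's theorem, and letting $\mu\to0$, we get $\nr{\jb x^{-1}y}_{L^2_{t,x}}\lesssim\nr g_{L^2_{t,x}}$. Since $\frac d{dt}\nr y^2\geq-2\nr g\nr{\jb x^{-1}y}$, this implies $\nr{y(0)}\lesssim\nr g_{L^2_{t,x}}$. We conclude by duality, because $\int\ip{\jb x^{-1}e^{-itH}u_0}{g(t)}\,dt=\ip{u_0}{y(0)}$.
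\end{proof}

The gain of regularity comes from a classical escape function, as in \cite{doi,boucletr}. A dot denotes the derivative along the flow.

\begin{lemma}\label{lem-escape}
There are $M,c>0$ and a real function $q$ on $\Sigma$, which is a symbol of order 0 in $x$, such that $\dot q+Ma^2\geq c\jb x^{-2}$.
\end{lemma}

\begin{proof}
Let $r=\abs x$. We have $\dot r^2\leq4+O(r^{-\rho})$ and, by \eqref{eq-convex}, $r\ddot r=4-\dot r^2+O(r^{-\rho})$. Let $\psi(r)=\exp(-(r-R)^{-\rho/2})$ for $r>R$, and $\psi(r)=0$ otherwise. For $R$ large, $q_\infty=\psi(r)\dot r$ satisfies
\[
\dot q_\infty\geq\frac{\psi(r)}r\Big(\frac\rho2r^{-\rho/2}\dot r^2+4-\dot r^2-Cr^{-\rho}\Big)\geq\rho\,\psi(r)r^{-1-\rho/2}.
\]
So $\dot q_\infty+a^2$ is non-negative, and it is positive on $\mathcal O=\{a>0\}\cup\{r>R\}$. Let $\omega\in\Sigma$. By \eqref{hyp-gcc} there is $t_0\in\R$ with $\phi^{t_0}(\omega)\in\mathcal O$. We choose $0\leq b\in C_0^\infty(\Sigma)$ such that $b(\omega)>0$ and $b\circ\phi^{-t_0}$ is supported in $\mathcal O$. Then $q_\omega=\int_0^{t_0}b\circ\phi^{-t}dt$ has compact support and $\dot q_\omega=b-b\circ\phi^{-t_0}$. Finitely many of the sets $\{b>0\}$ cover $\Sigma\cap\{r\leq R+1\}$. We add the corresponding $q_\omega$ to $Mq_\infty$, with $M$ large.
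\end{proof}

\begin{proof}[Proof of Theorem \ref{th-smoothing}]
We extend $q$ as a homogeneous function of degree $\tilde\alpha-1$ in $\xi$. Let $\tilde q=\zeta(p)q$, where $\zeta\geq0$ is smooth, vanishes near 0 and equals 1 on $[1,+\infty[$. Its Weyl quantization $Q\in\Psi^{0,0}$ is symmetric. For some $C,c>0$, Lemma \ref{lem-escape} gives
\[
\{p,\tilde q\}+Ca^2\jb\xi^{\tilde\alpha}+C\jb x^{-2}-c\jb x^{-2}\jb\xi^{\tilde\alpha}\geq0.
\]
The sharp G\aa rding inequality \cite[Theorem 18.6.7]{hormander} states that $\Re\ip{Su}u\geq-C\nr{\jb x^{-1}u}^2$ if $S\in\Psi^{1,-1}$ has a non-negative symbol modulo $\Psi^{0,-2}$. Therefore
\[
c\nr{\jb x^{-1}\jb D^{\tilde\alpha/2}u}^2\leq\ip{i[P,Q]u}u+C\nr{Tu}^2+C\nr{\jb x^{-1}u}^2.
\]
For $u=e^{-itH}u_0$ with $u_0\in H^2$ we have
\[
\ip{i[P,Q]u}u=\frac d{dt}\ip{Qu}u+2\Re\ip{TQu}{Tu},
\]
and $\nr{TQu}\lesssim\nr{Tu}+\nr{\jb x^{-1}u}$ since $[T,Q]\in\Psi^{0,-1}$. We integrate in time, and use Proposition \ref{prop-kato} together with the energy inequality $2\int_0^{+\infty}\nr{Tu}^2dt\leq\nr{u_0}^2$. The case $u_0\in L^2$ follows by density.
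\end{proof}

\appendix

\section{Operators with a density}\label{sec-density}

The first arXiv version of \cite{kr} is written for $\tilde P=-\divg G\nabla+b\cdot D$, with $b\in C_0^\infty(\R^d,\mathbb C^d)$. This operator is assumed to be self-adjoint and non-negative on $L^2_w=L^2(w\,dx)$, where $w$ is smooth and bounded above and below by positive constants. Two further properties are used there, in the proofs of Propositions 2.2 and 4.12, and we regard them as hypotheses: $B$ is symmetric on $L^2_w$, and 0 is not an eigenvalue of $\tilde P$. We check that this setting reduces to ours.

We have $w\tilde P=-\divg wG\nabla+c\cdot D$ with $c=wb+iG\nabla w$. The symmetry of $\tilde P$ means that $c$ is real and divergence free. Hence $c\in C_0^\infty$ and $w$ is constant outside a ball, say equal to 1. So $P=w^{1/2}\tilde Pw^{-1/2}$ has the form required in \eqref{hyp-P}. By Hardy's inequality, the lower bound in \eqref{hyp-P} amounts to the coercivity on $\dot H^1$ of the non-negative form
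\[
\ip{wG\nabla u}{\nabla u}+\ip{c\cdot Du}u.
\]
For a Laplacian in divergence form or a Laplace--Beltrami operator we have $c=0$, and this is clear.

In general the second term is a compact form on $\dot H^1$. So if coercivity fails, then $\tilde Pu=0$ for some $u\in\dot H^1\setminus\{0\}$, that is $\Delta u=\divg\big((I_d-wG)\nabla u-icu\big)$. By Lemma \ref{lem-sw} and \eqref{hardy},
\[
\nr{\La^{-r'}\nabla u}\lesssim\nr{\La^{-r}\nabla u}+\nr{\jb xcu}\qquad\text{for }0\leq r\leq r'\leq\min(1,r+\rho).
\]
After finitely many steps we get $\La^{-1}\nabla u\in L^2$. Thus $u\in L^2$ and 0 is an eigenvalue, which was excluded. Some such exclusion is necessary, since for $a=0$ an eigenvalue prevents the local energy decay.

Consequently Theorems \ref{th-decay} and \ref{th-smoothing} hold for $w^{-1/2}Hw^{1/2}=\tilde P-iw^{-1/2}Bw^{1/2}$, for every $w$ as above. If $B$ is symmetric on $L^2_w$ (for instance if $w=1$ or $\alpha=0$), then it commutes with $w$, hence with $w^{1/2}$, and this operator is $\tilde P-iB$. Without this symmetry $\tilde P-iB$ has no reason to be dissipative, and we make no claim about it.

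\end{document}
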